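\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\Endproof}{\hfill$\square$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\begin{frontmatter}

\title{Self-averaging of a nonlinear oscillator under parametric noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a cloud of nonlinear oscillators that all feel the same
random frequency. Their anomalous diffusion exponents and energy
distribution are known from formal calculations, as averages over the
noise. We prove that these laws hold without any such average: for
almost every realization of the noise and every initial density, a power
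of the rescaled energy converges to a squared Bessel process. The noise
may be white, Ornstein-Uhlenbeck, or the solution of a stable linear
equation of any order driven by white noise. We also prove that
oscillators with different initial conditions, however close, have
asymptotically independent energies, apart from the exceptions imposed
by symmetry. The small damping limit is treated as well.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An anharmonic oscillator whose stiffness fluctuates at random draws
energy from the fluctuations, and without friction its energy grows as a
power of time. Mallick and Marcq \cite{mm02,mm03} calculated the
exponents and the asymptotic probability distribution function (P.D.F.)
for white noise, and argued that Ornstein-Uhlenbeck noise halves the
exponents. The P.D.F. was later obtained for that noise \cite{mm05}, and
the analysis was extended to spectra with any power-law tail
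\cite{m07,m09}. These calculations are formal, since they assume a
uniform phase or truncate an expansion. They also describe only the
average over many realizations of the noise. Particles held in one
fluctuating trap all feel the same realization, and an averaged P.D.F.
need not describe them.

In this work, we prove that it does. Almost surely, the energies of a
cloud of oscillators driven by one realization of the noise have a
non-random limit distribution, which is the P.D.F. found in those papers.
Section 2 gives the proof for white noise. There we show that the
energies of oscillators with a common noise decorrelate at an algebraic
rate, and deduce an almost sure limit theorem for whole trajectories
(Theorem~\ref{th:white}). In Section 3 we extend these results to colored
noise of any integer order (Theorem~\ref{th:col}).

The closest rigorous result is due to Elskens and Pardoux \cite{ep}
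(see also \cite{e12}). They showed that the momenta of particles in a
common random wave field converge in law to independent Brownian
motions. Their field is white in time and statistically homogeneous, so
that the relative motion of two particles is a closed planar diffusion.
Central limit theorems for almost every realization are known for
stochastic flows on compact manifolds, which mix exponentially fast
\cite{dkk}. In our problem the relative motion is not closed and the
cloud spreads to infinity. We rely instead on an entropy bound that
follows from Liouville's theorem.

\section{Common white multiplicative noise}

Let $n\ge2$ be an integer, $\gamma\ge0$ a damping rate and $W$ a standard
Brownian motion. The oscillator obeys
\begin{equation}
 \ddot x+\gamma\dot x+x^{2n-1}=\xi(t)\,x ,\qquad \xi=\sqrt{\cD}\,\dot W .
 \label{dyn}
\end{equation}
The It\^o and Stratonovich interpretations coincide. We write $p=\dot x$,
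$z=(x,p)$ and $E=p^2/2+x^{2n}/(2n)$. In the variables $x$ and
$\tilde p=p-\sqrt{\cD}\,Wx$, Eq.~(\ref{dyn}) is an ordinary differential
equation of divergence $-\gamma$, along which $1+E(x,\tilde p)$ has a
logarithmic derivative bounded by $C(1+W^2)$. Each realization of the
noise thus defines a global flow of diffeomorphisms of the plane. This
flow has Jacobian $e^{-\gamma t}$ and commutes with $z\mapsto-z$.

As in \cite{mm02,mm03}, we use energy-angle variables. Let
$\omega\propto E^{(n-1)/2n}$ be \emph{twice} the angular frequency of the
free oscillator. Let $\theta$, defined modulo $2\pi$, be the angle that
vanishes at $x=0$ and satisfies $\dot\theta=\omega$ in the free motion.
The pair $(\omega,\theta)$ determines $z\ne0$ up to sign. By the scaling
$(x,p)\mapsto(cx,c^np)$, the vector fields of the free motion, the noise
and the friction take the form
\begin{equation}
\begin{aligned}
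 X&=p\,\partial_x-x^{2n-1}\partial_p=\omega\,\partial_\theta ,\\
 V&=x\,\partial_p=f(\theta)\,\partial_\omega
      +\omega^{-1}g(\theta)\,\partial_\theta ,\\
 Y&=p\,\partial_p=h(\theta)\,\omega\,\partial_\omega
      +\tilde h(\theta)\,\partial_\theta ,
\end{aligned}
\label{fields}
\end{equation}
with smooth periodic coefficients. The function
$f=\frac{n-1}{2n}\,\omega xp/E$ is odd and has the sign of $\sin\theta$.
An overline denotes the average over $\theta$, taken on the orbit $E=1$
in the case of a function of $z$. The area element is proportional to
$\omega^{d-1}\dd\omega\,\dd\theta$, with $d=(n+1)/(n-1)$. Since
$\mathrm{div}\,V=0$ and $\mathrm{div}\,Y=1$, we have
\begin{equation}
 g'=-(d-1)f,\qquad \overline{gf'}=(d-1)\overline{f^2},\qquad
 \overline h=1/d .
 \label{div}
\end{equation}
It\^o's formula reads
\begin{equation}
 \dd\Psi=L\Psi\,\dd t+\Xi\Psi\,\dd W,\qquad L=L_0-\gamma Y ,
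 \label{ito}
\end{equation}
where $\Xi=\sqrt{\cD}\,V$ and $L_0=X+\frac12\Xi^2$.

The slow variable is $U=E^\beta/\cD_*\propto\omega^a$, with the constants
\begin{equation}
 a=2,\qquad \beta=\frac{n-1}{n},\qquad \delta=\frac{n+1}{n-1},\qquad
 \cD_*=\frac{\cD\beta^2}{4}\,\overline{(xp)^2} .
 \label{cwhite}
\end{equation}
We keep the symbol $a$ because the argument will be used again in
Section 3. Fix a smooth nondecreasing function $\chi$, equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $O_k$ stand for a function
bounded by $C(1+\omega)^k$. Then $Z=\chi(\omega)U$ satisfies
\begin{equation}
\begin{gathered}
 Z=U+O_{a-1},\qquad YZ=a\,h(\theta)\,U+O_{a-1},\\
 L_0Z=q(\theta)+O_{-1},\qquad \Xi Z=2\sqrt U\,J(\theta)+O_{a/2-1},\\
 \overline q=\delta=2d/a,\qquad \overline J=0,\qquad \overline{J^2}=1 .
\end{gathered}
\label{Z}
\end{equation}
Indeed $U=\omega^2/(\cD\overline{f^2})$, so that
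$q=(f^2+gf')/\overline{f^2}$ and $J=f/(\overline{f^2})^{1/2}$.

We now drive $N\ge2$ oscillators $\bz=(z_1,\dots,z_N)$ with the same
noise. Eq.~(\ref{ito}) still holds if $X$, $V$ and $Y$ are summed over the
oscillators. The open set
\[
 \mathcal O=\{\bz:\ z_i\ne0,\ z_i\ne\pm z_j \hbox{ for } i\ne j\}
\]
is invariant. We call an initial law \emph{regular} if it has a bounded
density $\rho_0$ with compact support. Until Theorem~\ref{th:white} the
initial law is regular, and $\PP$, $\EE$ and the $L^m$ norms
$\|\cdot\|_m$ refer to both the noise and the initial point. We fix
$\gamma_0$, take $T\ge2$ and $0\le\gamma\le\gamma_0/T$, and put
\begin{gather*}
 R=T^{1/a},\qquad \varpi=1+\sum_i\omega_i,\qquad
 \zeta_i(s)=\frac{Z_i(Ts)}{T},\\
 \Lambda(\Psi)=\frac1T\int_0^T\EE\,\Psi(t)\,\dd t .
\end{gather*}
The positive constants $C$ and $\kappa$ may change from line to line.
They never depend on $T$, on $\gamma$, or on the parameters $K$,
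$\Delta$, $k$, $l$ of Lemmas \ref{l:inv}--\ref{l:av}.

\begin{Lemma}\label{l:mom}
For each $m\ge2$, uniformly in $s,s'\in[0,1]$,
\[
 \|\zeta_i(s)\|_m\le C,\qquad \|\varpi(Ts)\|_m\le CR,\qquad
 \|\zeta_i(s)-\zeta_i(s')\|_m\le C|s-s'|^{1/2}.
\]
\end{Lemma}

\Proof
Eq.~(\ref{Z}) and Young's inequality give $U\le2Z+O_0$. The drift $LZ_i$
of $\zeta_i$ and its squared diffusion coefficient $(\Xi Z_i)^2/T$ are
therefore bounded by $C|\zeta_i|+O_0$. The estimates follow from the
Burkholder-Davis-Gundy and Gronwall inequalities, after stopping at a
large value of $|\zeta_i|$.
\Endproof

The correlation between $\zeta_1$ and $\zeta_2$ comes from the product
$J(\theta_1)J(\theta_2)$. It averages to zero unless an oscillator stays
at low energy or the two frequencies stay in resonance. To rule out both
possibilities, we show that $\Lambda$ is almost invariant under $X$ and
under $V$ separately.

We say that a smooth function $\psi$ on $\mathcal O$ has \emph{size} $K$
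if every product of at most $a$ of the operators $X,V,Y$, applied to
$\psi$, is bounded by $K\varpi^j$. Here $j$ is the number of factors $X$
or $Y$, and the empty product is included.

\begin{Lemma}\label{l:inv}
If $\psi$ has size $K$, then
$|\Lambda(V\psi)|+|\Lambda(X\psi)|\le CKR^{-1}\sqrt{\log T}$.
\end{Lemma}

\Proof
We adapt the entropy method of \cite{gpv}, using time reversal as in
\cite{fol}. Let $\QQ$ be the law under which the noise is unchanged,
while the \emph{final} point $\bz(T)$ is independent of it and has
density $\rho_*\propto(1+|\bz|)^{-2N-1}$. The Jacobian of the flow and
Lemma~\ref{l:mom} give
\[
 \frac{\dd\PP}{\dd\QQ}=\frac{e^{N\gamma T}\rho_0}{\rho_*(\bz(T))},\qquad
 \mathcal H:=\EE\log\frac{\dd\PP}{\dd\QQ}\le C\log T .
\]
Let $\Psi$ be real and smooth on $\mathcal O$, with $\Psi$ and $\Xi\Psi$
polynomially bounded. Let $I$ be the limit in probability of the sums
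$\sum_j\Psi(t_{j+1})[W(t_{j+1})-W(t_j)]$ over partitions of $[0,T]$.
The point $\bz(t)$ is determined by $\bz(T)$ and the noise on $[t,T]$.
Under $\QQ$, $I$ is thus an It\^o integral in reversed time, and for all
real $\nu$
\[
 \EE_\QQ\exp\Big(\nu I-\frac{\nu^2}{2}\int_0^T\Psi^2\dd t\Big)\le1 .
\]
Jensen's inequality gives
$\nu\,\EE I\le\mathcal H+\frac12\nu^2T\Lambda(\Psi^2)$. Under $\PP$, which
is absolutely continuous with respect to $\QQ$, the same sums converge to
$\int\Psi\,\dd W+\int\Xi\Psi\,\dd t$. Hence $\EE I=T\Lambda(\Xi\Psi)$.
Optimizing over $\nu$, we obtain
\begin{equation}
 |\Lambda(\Xi\Psi)|\le C\sqrt{\frac{\log T}{T}}\;\Lambda(\Psi^2)^{1/2}.
 \label{entropy}
\end{equation}
We apply this to $\Psi=\psi$ and $\Psi=V\psi$, and write
$X\psi=L\psi+\gamma Y\psi-\frac{\cD}{2}V^2\psi$. It remains to note that
$|\Lambda(L\psi)|\le2K/T$ by Eq.~(\ref{ito}), and that
$\gamma|\Lambda(Y\psi)|\le CKR/T\le CK/R$.
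\Endproof

\begin{Lemma}\label{l:low}
For each oscillator, $\Lambda\big((1+\omega)^{-1}\big)\le CT^{-\kappa}$.
\end{Lemma}

\Proof
For $K\ge1$, let $b=\chi(K\omega)/(1+\omega)$ and
$\psi=f(\theta)\,\omega b$. Then $V\psi=f^2(\omega b)'+gf'b$. Since
$\omega b$ is nondecreasing, Eq.~(\ref{div}) shows that the average of
$V\psi$ over $\theta$ is at least $(d-1)\overline{f^2}\,b$. The
oscillating part of $V\psi$ equals $X\psi_1$, where $\omega\psi_1$ is its
zero-mean primitive in $\theta$. Both $\psi$ and $\psi_1$ have size
$CK^C$, so $\Lambda(b)\le CK^CR^{-1}\sqrt{\log T}$.

The density of $z(t)$ is at most $Ce^{\gamma t}$, and therefore
$\PP(\omega(t)\le2/K)\le CK^{-d}$ for $t\le T$. We add the two bounds and
take for $K$ a small power of $T$.
\Endproof

\begin{Lemma}\label{l:res}
Let $\Delta\ge1$ and $r(u)=\Delta^2/(\Delta^2+u^2)$. For all integers
$(k,l)\ne(0,0)$,
\[
 \Lambda\big(r(k\omega_1+l\omega_2)\big)
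 \le C(\Delta+|k|+|l|)^C\,T^{-\kappa}.
\]
\end{Lemma}

\Proof
Call $F$ \emph{negligible} if $|\Lambda(F)|$ obeys a bound of this form.
Put $\chi_{12}=\chi(\omega_1)\chi(\omega_2)$ and
$\varepsilon=(1+\omega_1)^{-1}+(1+\omega_2)^{-1}$. By Lemma~\ref{l:low},
$\varepsilon$ and $1-\chi_{12}$ are negligible. By Lemma~\ref{l:inv}, so
are $X\psi$ and $V\psi$ when the size of $\psi$ is polynomial in
$\Delta+|k|+|l|$. If $k=l$, then $r\le2\Delta^2\varepsilon$ and we are
done.

Suppose next that $|k|\ne|l|$. By symmetry we may assume $k>|l|$. Let
$u=k\omega_1+l\omega_2$ and
$\psi=\chi_{12}f(\theta_1)\,\Delta\arctan(u/\Delta)$. Up to
$O(\Delta\varepsilon)$, the negligible function $V\psi$ equals
\[
 \chi_{12}\,r\,\big[kf(\theta_1)^2+lf(\theta_1)f(\theta_2)\big]\ \ge\
 \chi_{12}\,r\Big[\Big(k-\frac{|l|}{2}\Big)f(\theta_1)^2
   -\frac{|l|}{2}f(\theta_2)^2\Big].
\]
If $F'=f^2-\overline{f^2}$, then
$\chi_{12}\,r\,F'(\theta_i)=X[\chi_{12}\,r\,F(\theta_i)/\omega_i]$ is
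negligible. We may thus replace each $f(\theta_i)^2$ by $\overline{f^2}$.
As $k-|l|\ge1$, it follows that $\chi_{12}\,r$ is negligible.

There remains the case $k=-l$, in which the oscillators could stick
together. Since $r(ku)\le r(u)$, we may take $k=1$. We use the
coordinates $\omega_1$, $\theta_1$, $u=\omega_1-\omega_2$ and
$v=\theta_1-\theta_2$. We put $\varrho=\min(1,\sqrt{u^2+v^2})$, with $v$
taken in $(-\pi,\pi]$. In the region $\omega_1,\omega_2\ge1$,
\[
 X=\omega_1\partial_{\theta_1}+u\,\partial_v,\qquad
 Vu=f(\theta_1)-f(\theta_1-v),\qquad |Vv|\le C\varepsilon\varrho .
\]
In this region the coefficients of $V$ are bounded together with all
their derivatives, and those of $X$ and $Y$ are likewise $O(\varpi)$. For
all three fields, the coefficients of $\partial_u$ and $\partial_v$ vanish
at $\varrho=0$. By the Leibniz rule, a function supported in the region
has size $C\Delta$ if it and its partial derivatives are
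$O(\Delta\varrho^{-j})$, where $j$ counts the derivatives in $u$ and $v$.
All the test functions below have this property.

We use two rules, for functions $\phi(u,v)$ to be chosen shortly:
\begin{equation}
 \chi_{12}\,u\,\partial_v\phi \quad\hbox{and}\quad
 \chi_{12}\,(1-e^{iv})\,\partial_u\phi \quad\hbox{are negligible.}
 \label{rules}
\end{equation}
The first expression is $X(\chi_{12}\phi)$. For the second, we start from
\[
 V(\chi_{12}e^{i\theta_1}\phi)=\chi_{12}\,e^{i\theta_1}
 [f(\theta_1)-f(\theta_1-v)]\,\partial_u\phi+O(\Delta\varepsilon).
\]
The average of $e^{i\theta_1}[f(\theta_1)-f(\theta_1-v)]$ over $\theta_1$
is $(1-e^{iv})\,\overline{e^{i\theta}f}$. The last factor is nonzero
because $f$ has the sign of $\sin\theta$. Let $F(\theta_1,v)$ be the
zero-mean primitive in $\theta_1$ of the oscillating part; it vanishes at
$v=0$. Then
\[
 X\big(\chi_{12}\,\omega_1^{-1}F\,\partial_u\phi\big)
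 =\chi_{12}\,\partial_{\theta_1}F\,\partial_u\phi
 +\chi_{12}\,\omega_1^{-1}u\,\partial_v(F\,\partial_u\phi).
\]
The last term is $O(\Delta\varepsilon)$ for both functions $\phi$ to which
the second rule is applied below. This proves (\ref{rules}).

Take $\phi=u\,r(u)\sin v/(1+u^2)$ in the first rule, and
$\phi=\Delta\arctan(u/\Delta)$ in the real part of the second. The sum of
the two expressions is
\[
 \chi_{12}\,r(u)\,\frac{u^2+1-\cos v}{1+u^2}.
\]
The fraction is nonnegative, and is bounded away from zero on
$\varrho\ge1/2$. Hence $\chi_{12}\,r\,{\bf 1}_{\varrho\ge1/2}$ is
negligible.

Near $\varrho=0$, let $\alpha$ be the polar angle of $(u,v)$ and put
$\phi_\pm=\sin2\alpha\pm\frac14\sin4\alpha$. From
$u\,\partial_v\alpha=\cos^2\alpha$ and
$v\,\partial_u\alpha=-\sin^2\alpha$ we get
\begin{equation}
 u\,\partial_v\phi_-+v\,\partial_u\phi_+=2\cos^22\alpha-\cos4\alpha=1 .
 \label{shear}
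\end{equation}
Let $\chi_0=1-\chi(2\varrho)$. Take $\phi=\chi_0\phi_-$ in the first rule,
and $\phi=-\chi_0\phi_+\,v/\sin v$ in the imaginary part of the second.
By Eq.~(\ref{shear}), the sum of the two expressions is $\chi_{12}$ on
$\varrho<1/2$. Elsewhere it is bounded by $C\chi_{12}\,r$, which has just
been dealt with. So $\chi_{12}{\bf 1}_{\varrho<1/2}$ is negligible too.
\Endproof

Eq.~(\ref{shear}) expresses the fact that two transverse shears have no
common invariant probability on directions. This is the idea behind
Furstenberg's criterion for a positive Lyapunov exponent \cite{fur}, which
was related to Fisher information in \cite{bbp}. Here it is applied to the
nonlinear two-point motion, at all small distances at once. We can now
average over the angles.

\begin{Lemma}\label{l:av}
Let $F(\theta_1,\theta_2)$ be smooth with zero mean on the torus, and let
$w=\prod_i(\omega_i/R)^{b_i}$ with real $b_i\ge0$. Then
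\[
 \sup_{t\le T}\Big\|\frac1T\int_0^t wF\,\dd t'\Big\|_2\le CT^{-\kappa}.
\]
\end{Lemma}

\Proof
First let $F=e^{i(k\theta_1+l\theta_2)}$. Put $u=k\omega_1+l\omega_2$,
$\chi_*=\prod_i\chi(\omega_i)$ and $\psi=\chi_*wF/(\Delta+iu)$. Then
$X\psi=\chi_*wF-\Delta\psi$, and so
\[
 |wF-X\psi|\le w\,\big(\sqrt{r(u)}+1-\chi_*\big).
\]
By Lemma~\ref{l:mom}, the functions $\psi$, $V\psi$, $V^2\psi$ and
$\gamma Y\psi$ are bounded by $C(|k|+|l|)^2/\Delta$ in every $L^m$.
Eq.~(\ref{ito}) gives
$X\psi\,\dd t=\dd\psi-(L-X)\psi\,\dd t-\Xi\psi\,\dd W$. The norm to be
estimated is thus at most
\[
 C(|k|+|l|)^2/\Delta+C\Lambda(r+1-\chi_*)^{1/4},
\]
where the Cauchy-Schwarz inequality was used for the second term. We apply
Lemmas \ref{l:low} and \ref{l:res}, taking for $\Delta$ a small power of
$T$ that does not depend on $(k,l)$. This yields the bound
$C(|k|+|l|)^CT^{-\kappa}$, which can be summed over the Fourier series of
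any smooth $F$.
\Endproof

The effective dynamics will be that of the diffusion
\begin{equation}
 \dd\cZ=(\delta-\lambda\cZ)\,\dd s+2\sqrt{\cZ}\,\dd W,\qquad \cZ(0)=0,
 \qquad \lambda=2\gamma T/\delta .
 \label{besq}
\end{equation}
For $\lambda=0$ this is the squared Bessel process of dimension $\delta$
\cite{ry}. The variable $\cZ(s)$ has a Gamma law of shape $\delta/2$ and
scale $2(1-e^{-\lambda s})/\lambda$, read as $2s$ if $\lambda=0$. In
particular, the finite-dimensional laws of $\cZ$ have exponential tails
and are determined by their moments.

\begin{Lemma}\label{l:main}
Each joint moment of the variables $\zeta_i(s_j)$ differs by at most
$CT^{-\kappa}$ from the same moment for $N$ independent copies of $\cZ$,
uniformly in the times $s_j\in[0,1]$.
\end{Lemma}

\Proof
For a polynomial $\Phi$ in $N$ variables, the drift of $\Phi(\zeta(s))$ is
\[
 \sum_i\partial_i\Phi\;LZ_i
 +\frac1{2T}\sum_{i,j}\partial_i\partial_j\Phi\;\Xi Z_i\,\Xi Z_j .
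\]
Put $\upsilon_i=U_i/T$. Using Eq.~(\ref{Z}), we replace this drift by
\[
 \sum_i\partial_i\Phi(\upsilon)
   \big[q(\theta_i)-a\gamma T\,h(\theta_i)\,\upsilon_i\big]
 +2\sum_{i,j}\partial_i\partial_j\Phi(\upsilon)
   \sqrt{\upsilon_i\upsilon_j}\,J(\theta_i)J(\theta_j).
\]
By H\"older's inequality and Lemmas \ref{l:mom} and \ref{l:low}, the
difference $\mathcal E$ satisfies
$\Lambda(\mathcal E^2)\le CT^{-\kappa}$. Lemma~\ref{l:av} lets us average
over the angles under the time integral. The terms $i\ne j$ disappear
because $\overline J=0$. Returning from $\upsilon$ to $\zeta$, we find that
\[
 \Phi(\zeta(s))-\int_0^s\mathcal G\Phi(\zeta)\,\dd s',\qquad
 \mathcal G=\sum_i\big[2\zeta_i\partial_i^2
   +(\delta-\lambda\zeta_i)\partial_i\big],
\]
is a martingale up to an error of $L^2$ norm at most $CT^{-\kappa}$,
uniformly in $s$.

The operator $\mathcal G$ generates $N$ independent copies of $\cZ$, and
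it preserves the polynomials of degree at most any given number. The
conditional expectations of these polynomials, given the past
$\mathcal F_s$, thus solve a finite linear system of integral equations up
to the same error. Gronwall's lemma gives, for $s\le s'$,
\[
 \big\|\EE[\Phi(\zeta(s'))\,|\,\mathcal F_s]
 -(e^{(s'-s)\mathcal G}\Phi)(\zeta(s))\big\|_2\le CT^{-\kappa}.
\]
We apply this successively from the latest time to the earliest, bounding
the other factors by Lemma~\ref{l:mom}. At the last step we use
$\|\zeta(0)\|_m\le C/T$.
\Endproof

We can now fix the realization of the noise. Given a probability $\mu$ on
the plane, let $\langle\cdot\rangle_\mu$ denote the average over the
initial condition alone.

\begin{Theorem}\label{th:white}
Consider Eq.~(\ref{dyn}) with the constants (\ref{cwhite}). Let $\gamma=0$
in {\rm (i)--(iii)}.

{\rm (i)} For almost every realization of the noise, and for every
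absolutely continuous $\mu$, the law under $\mu$ of the process
$s\mapsto E(Ts)^\beta/(\cD_*T)$ converges weakly in $C[0,\infty)$, as
$T\to\infty$, to that of the squared Bessel process of dimension $\delta$
started at $0$. In particular, after rescaling, the energies of the cloud
converge in law to the P.D.F.
\begin{equation}
 P_t(E)=\frac{\beta}{\Gamma(\delta/2)\,E}
 \Big(\frac{E^\beta}{2\cD_*t}\Big)^{\delta/2}
 \exp\Big(-\frac{E^\beta}{2\cD_*t}\Big).
 \label{pdf}
\end{equation}

{\rm (ii)} If $\mu$ is regular, then almost surely, for all $b>0$,
\begin{equation}
 \lim_{t\to\infty}\frac{\langle E(t)^b\rangle_\mu}{(2\cD_*t)^{b/\beta}}
 =\frac{\Gamma(\delta/2+b/\beta)}{\Gamma(\delta/2)} .
 \label{moments}
\end{equation}
Moreover, almost surely, for all integers $k,l\ge0$ and $b=k/n+l$,
\begin{equation}
 \lim_{T\to\infty}\frac{1}{T^{1+2b/\beta}}\int_0^T
 \Big\langle x^{2k}p^{2l}-\overline{x^{2k}p^{2l}}\,E^b\Big\rangle_\mu^2
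 \dd t=0 .
 \label{equip}
\end{equation}

{\rm (iii)} Let $N$ oscillators with the same noise start from any point
of $\mathcal O$. The processes $s\mapsto E_i(Ts)^\beta/(\cD_*T)$ converge
jointly in law to $N$ independent copies of the process in {\rm (i)}.

{\rm (iv)} Let $\mu$ be absolutely continuous, and let $\gamma\to0$ with
$\gamma t>0$ fixed. Put $t_c=\delta/(2\gamma)$ and
$t_*=t_c(1-e^{-t/t_c})$. The law under $\mu$ of
$E(t)^\beta/(2\cD_*t_*)$ converges weakly, in probability, to the Gamma
law of shape $\delta/2$ and scale $1$.
\end{Theorem}

\Proof
The passage from two copies to one realization follows the second moment
method of \cite{bs}. Let $\mu$ be regular and let $\Pi$ be a polynomial in
finitely many values of a path on $[0,1]$. The square of
$\langle\Pi(\zeta)\rangle_\mu$ is an average over two oscillators with
initial law $\mu\otimes\mu$. Lemma~\ref{l:main} therefore gives
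\begin{equation}
 \big\|\langle\Pi(\zeta)\rangle_\mu-\EE\,\Pi(\cZ)\big\|_2\le CT^{-\kappa},
 \label{var}
\end{equation}
uniformly in the times involved.

Let $\gamma=0$. For even $m\ge6$, define
\[
 \mathcal I_m(\zeta)=\int_0^1\!\!\int_0^1
 \frac{|\zeta(s)-\zeta(s')|^m}{|s-s'|^{m/2}}\,\dd s\,\dd s' .
\]
The H\"older seminorm of exponent $1/2-2/m$ of a continuous path is at
most $C\,\mathcal I_m^{1/m}$ \cite{grr}. By Lemma~\ref{l:mom} and
Eq.~(\ref{var}), the $\mu$-average of the integrand differs from its
expectation for $\cZ$ by at most $C\min(1,T^{-\kappa}|s-s'|^{-m/2})$ in
$L^1$. Integrating, we get
\begin{equation}
 \big\|\langle\mathcal I_m(\zeta)\rangle_\mu
 -\EE\,\mathcal I_m(\cZ)\big\|_1\le CT^{-2\kappa/m}.
 \label{tight}
\end{equation}
The bounds (\ref{var}) and (\ref{tight}) are summable along
$T_j=e^{\sqrt j}$. Almost surely along this sequence, all the moments of
$\zeta$ under $\mu$ at rational times converge, and each
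$\langle\mathcal I_m\rangle_\mu$ stays bounded. Also $\zeta(0)\to0$
uniformly on the support of $\mu$. The laws of $\zeta$ under $\mu$ are thus
tight in $C[0,1]$ and converge to that of $\cZ$, and all the moments of
$\sup|\zeta|$ stay bounded.

For $T_{j-1}\le T\le T_j$ we have, in obvious notation,
$\zeta^T(s)=(T_j/T)\,\zeta^{T_j}(sT/T_j)$. Since $T_j/T_{j-1}\to1$, these
conclusions hold as $T\to\infty$ without restriction. They extend to any
bounded range of $s$ by scaling. By the first relation of Eq.~(\ref{Z}),
$|U-Z|\le\epsilon|Z|+O_0$ for each $\epsilon>0$, so we may replace $Z$ by
$U$. This proves Eq.~(\ref{moments}), and (i) for one regular $\mu$.

Now choose a countable family of regular densities that is $L^1$-dense
among all probability densities. At fixed noise, the total variation
distance between two laws of trajectories is at most that between the
initial laws. Hence (i) holds for all $\mu$ at once. Statement (iv) follows
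from Eq.~(\ref{var}) with $T=t$, by the method of moments and the same
approximation.

To prove Eq.~(\ref{equip}), write the function inside the brackets as
$E^bF(\theta)$, with $\overline F=0$. Lemma~\ref{l:av}, applied to
$F(\theta_1)F(\theta_2)$ and $\mu\otimes\mu$, bounds the expectation of the
normalized integral by $CT^{-\kappa}$. This gives almost sure convergence
along $T=2^j$, which suffices because the integral increases with $T$.

For a regular initial law, (iii) follows from Lemmas \ref{l:mom} and
\ref{l:main}. By approximation it holds for any absolutely continuous law.
In view of the Markov property, we only need the law of $\bz(t)$ to have a
density at some $t>0$. By H\"ormander's theorem \cite{hor}, this is so if
the Lie ideal generated by $V$ in the Lie algebra of $X$ and $V$ spans the
tangent space at each point of $\mathcal O$.

We check this on Hamiltonians. The ideal contains $x^2$,
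$\{x^2,E\}=2xp$ and $\{xp,E\}=p^2-x^{2n}$. A bracket with $xp$ separates
$p^2$ from $x^{2n}$. Brackets with $p^2$ turn $x^k$ into every monomial of
degree $k$, and $\{x^{2n},x^{k-1}p\}=2n\,x^{k+2n-2}$. The ideal thus
contains all monomials of degree $2+(2n-2)j$, $j\ge0$. At a point of
$\mathcal O$, choose a linear form $\ell$ for which the numbers
$\ell(z_j)^{2n-2}$ are distinct. By Hermite interpolation, some polynomial
in $\ell^{2n-2}$ equals $1$ at $z_i$, equals $0$ at the other $z_j$, and has
zero gradient at all of them. Its products with quadratic forms lie in the
ideal. Their gradients are arbitrary at $z_i$ and vanish at the other
$z_j$, as required.
\Endproof

The condition in (iii) is necessary, because the origin is at rest and
opposite points keep equal energies. For even $k$ we have, with $B$ the
Beta function,
\[
 \overline{x^k}=(2n)^{k/2n}\,
 \frac{B\big(\frac{k+1}{2n},\frac12\big)}{B\big(\frac1{2n},\frac12\big)},
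 \qquad \overline{(xp)^2}=\frac{2n}{n+3}\,\overline{x^2}.
\]
With these values, Eq.~(\ref{pdf}) is exactly Eq.~(9) of \cite{mm03}, now
valid for a single realization. Eq.~(\ref{equip}) contains the
equipartition identities of that paper. Statement (iv) describes the
crossover to its non-Gibbsian law (11), which corresponds to $t_*=t_c$.

\section{Common colored multiplicative noise}

We turn to the system
\begin{equation}
 \ddot x+\gamma\dot x+x^{2n-1}=\eta(t)\,x,\qquad
 \mathcal P\Big(\frac{\dd}{\dd t}\Big)\eta=\xi .
 \label{dyncol}
\end{equation}
Here $\mathcal P$ is a real monic polynomial of degree $\sigma\ge1$ whose
roots have negative real parts, and $\eta$ is the stationary solution. Its
power spectrum decays with exponent $2\sigma$. The Ornstein-Uhlenbeck noise
of \cite{mm03} has $\mathcal P(s)=s+1/\tau$, with $\cD/\tau^2$ in place of
$\cD$.

Let $G$ be the periodic function of zero mean whose $\sigma$-th time
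derivative is $xp$ along the free orbit $E=1$. The constants are now
\begin{equation}
\begin{gathered}
 a=2(\sigma+1),\qquad \beta=\frac{(\sigma+1)(n-1)}{n},\\
 \delta=\frac{n+1}{(\sigma+1)(n-1)},\qquad
 \cD_*=\frac{\cD\beta^2}{4}\,\overline{G^2}.
\end{gathered}
\label{ccol}
\end{equation}
If $f_\sigma$ is the periodic function of zero mean whose $\sigma$-th
derivative in $\theta$ is $f$, then
$U=E^\beta/\cD_*=4\omega^a/(\cD a^2\overline{f_\sigma^2})$.

The vector $y=(y_0,\dots,y_{\sigma-1})$, with $y_j=\eta^{(j)}$, is a Markov
process. Its generator is $A=My\cdot\nabla_y+\frac12\Xi^2$, where $M$ is
the companion matrix of $\mathcal P$ and now
$\Xi=\sqrt{\cD}\,\partial_{y_{\sigma-1}}$. Its stationary law has a
Gaussian density $\pi$. Eq.~(\ref{ito}) holds with $L_0=X+y_0V+A$. At fixed
noise, the flow is again global, odd, and of Jacobian $e^{-\gamma t}$.

A law of $(\bz,y)$ is called regular if its density $\rho_0$ with respect
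to $\pi(y)\,\dd\bz\,\dd y$ is bounded and vanishes for large $|\bz|$. The
moments of $y(t)$ are then bounded uniformly in $t$. Accordingly, $O_k$ now
stands for a function bounded by $C(1+|y|)^C(1+\omega)^k$.

Two steps of Section 2 need a new proof: Eq.~(\ref{Z}) and
Lemma~\ref{l:inv}. For the first, $U$ itself is unsuitable, since averaging
at leading order removes the noise \cite{mm03}. We correct it to an
adiabatic invariant of high order, by the classical construction of
\cite{kru}. For $\sigma=1$, a correction of this kind was used in
\cite{mm05}.

\begin{Lemma}\label{l:adia}
There is a smooth function $Z(z,y)$ that satisfies Eq.~(\ref{Z}), with
smooth periodic $q$ and $J$.
\end{Lemma}

\Proof
Let $\eta_0,\eta_1,\dots$ be indeterminates that stand for the derivatives
of $\eta$. Give $\eta_j$ the weight $j+2$, and put
$\mathcal T=\sum_j\eta_{j+1}\partial_{\eta_j}$. A series of order $b$ is a
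formal sum $\sum_{k\ge0}\omega^{b-k}F_k$, where $F_k$ is a polynomial in the
$\eta_j$, homogeneous of weight $k$, with coefficients smooth and periodic
in $\theta$. The operator $\mathcal T$ raises both order and weight by one.
The Poisson bracket of series of orders $b$ and $b'$ has order $b+b'-d$.
The Hamiltonian $H=E-\eta_0x^2/2$ has order $d+1$, and the total time
derivative is $\mathcal L=\mathcal T+\{\cdot,H\}=\mathcal T+X+\eta_0V$.

Let $S=\omega^{d-k}S_k$ with $S_k$ of weight $k\ge2$. The operator
$\mathcal A=\{\cdot,S\}$ preserves the order and raises the weight by $k$.
We have
$e^{\mathcal A}\mathcal Le^{-\mathcal A}=\mathcal T+\{\cdot,H'\}$, with
\[
 H'=e^{\mathcal A}H-\sum_{j\ge0}\frac{\mathcal A^j\mathcal TS}{(j+1)!}
   =H-\omega\,\partial_\theta S+(\hbox{terms of weight}>k).
\]
For $k=2,3,\dots$ in turn, we choose $S_k$ so that the term of weight $k$
no longer depends on $\theta$. The resulting operator annihilates $U$.
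Undoing the conjugations gives a series
$\hat Z=U(1+\sum_{k\ge2}\omega^{-k}F_k)$ such that $\mathcal L\hat Z=0$.

Let $c_j(\theta)$ be the coefficient of $\eta_j$ in $F_{j+2}$. The part of
$\mathcal L\hat Z=0$ that is linear in the $\eta_j$ reads $c_0'=-af$ and
$c_{j+1}'=-c_j$. By periodicity each $c_j$ has zero mean, so
$c_{\sigma-1}=(-1)^\sigma af_\sigma$.

We now substitute $\eta_j=(M^jy)_0$, which turns $\mathcal T$ into
$My\cdot\nabla_y$, and define
\[
 Z=\chi(\omega)\,U\Big(1+\sum_{k=2}^{a+1}\omega^{-k}F_k\Big).
\]
The first line of Eq.~(\ref{Z}) is immediate. Applied to the truncated
series, $\mathcal L$ leaves finitely many terms of order $a+1$ and weight at
least $a+2$. Hence $(L_0-\frac12\Xi^2)Z=O_{-1}$.

Each $\Xi\eta_j$ is a constant, equal to $0$ for $j<\sigma-1$ and to
$\sqrt{\cD}$ for $j=\sigma-1$. The weight of $\eta_{\sigma-1}$ is $a/2$.
Therefore $\Xi F_k=0$ for $k<a/2$, and
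$\Xi F_{a/2}=\sqrt{\cD}\,c_{\sigma-1}$. Likewise $\Xi^2F_k=0$ for $k<a$, and
$\Xi^2F_a$ depends on $\theta$ alone. This gives the second line of
Eq.~(\ref{Z}), with $J=(-1)^\sigma f_\sigma/(\overline{f_\sigma^2})^{1/2}$
and some smooth $q(\theta)$.

The mean of $q$ is fixed by Liouville's theorem. Let $\phi=1-\chi$ and
$K\ge1$. On the support of $\phi(Z/K)$ we have $U\le4K+O_0$, so integration
by parts gives
\[
 \int L_0\big[\phi(Z/K)\big]\,\pi(y)\,\dd z\,\dd y=0 .
\]
We change variables to $s=U/K$, for which
$\dd z\propto s^{d/a-1}\dd s\,\dd\theta$. Both $K|L_0[\phi(Z/K)]|$ and the
range of $s$ are bounded by $C(1+|y|)^C$. Letting $K\to\infty$, we find by
dominated convergence
\[
 0=\int_0^\infty(\overline q\,\phi'+2s\phi'')\,s^{d/a-1}\dd s
  =\Big(\overline q-\frac{2d}{a}\Big)\int_0^\infty\phi'\,s^{d/a-1}\dd s .
\]
The last integral is negative, so $\overline q=2d/a=\delta$.
\Endproof

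Lemma~\ref{l:mom} follows as before. As for Lemma~\ref{l:inv}, the white
noise now reaches the oscillator only through $\sigma$ integrations. Each
of them costs a factor $R$, but the entropy bound gains
$T^{-1/2}=R^{-\sigma-1}$, which is enough.

\begin{Lemma}\label{l:invcol}
Lemma~\ref{l:inv} holds for Eq.~(\ref{dyncol}).
\end{Lemma}

\Proof
A real stationary Gaussian process has the same law as its time reversal.
Define $\hat W$ by
$\sqrt{\cD}\,\dd\hat W/\dd t=(-1)^\sigma\mathcal P(-\dd/\dd t)\eta$. Up to
sign, this is the Brownian motion that drives $\eta$ in reversed time. The
highest derivative is the same as in Eq.~(\ref{dyncol}), so
$\dd\hat W=\dd W+\ell(y)\,\dd t$ for some linear form $\ell$.

We repeat the derivation of Eq.~(\ref{entropy}), with the noise stationary
under $\QQ$ and with $\hat W$ in place of $W$ in the definition of $I$.
Then $I=\int\Psi\,\dd W+\int(\Xi+\ell)\Psi\,\dd t$, so Eq.~(\ref{entropy})
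holds for $\Psi(\bz,y)$ with $\Xi+\ell$ in place of $\Xi$. If the noise is
stationary and $\Psi$ is a polynomial in $y$, both stochastic integrals have
zero mean. Thus $\int\pi\,(\Xi+\ell)\Psi\,\dd y=0$, which means that
$\ell=\Xi\log\pi$. With $B_k\Psi=\pi^{-1}\partial_{y_k}(\pi\Psi)$, we have
shown that
\begin{equation}
 |\Lambda(B_{\sigma-1}\Psi)|\le
 CR^{-\sigma-1}\sqrt{\log T}\;\Lambda(\Psi^2)^{1/2}.
 \label{entropycol}
\end{equation}

The adjoint of $A$ in $L^2(\pi)$ generates the reversed process. It has the
form
\[
 A^\dagger=-\sum_{k<\sigma-1}y_{k+1}\partial_{y_k}
 +\sum_{k<\sigma}\alpha_ky_k\,\partial_{y_{\sigma-1}}+\frac12\Xi^2
\]
with constants $\alpha_k$. Hence
$[\partial_{y_k},A^\dagger]=-\partial_{y_{k-1}}
+\alpha_k\partial_{y_{\sigma-1}}$, the first term being absent for $k=0$.
The adjoint of $\partial_{y_k}$ is $-B_k$, and $[y_0V,B_0]=-V$. Putting
$B_{-1}=V$, we obtain
\[
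 [L,B_k]=-B_{k-1}+\alpha_kB_{\sigma-1},\qquad 0\le k<\sigma .
\]
Apply the $k$-th identity to $L^k\Psi$ and sum over $k$. The sum telescopes
to
\begin{equation}
 V\Psi=B_{\sigma-1}L^\sigma\Psi
 +\sum_{k<\sigma}\big(\alpha_kB_{\sigma-1}L^k\Psi-LB_kL^k\Psi\big).
 \label{chain}
\end{equation}

Let $\psi(\bz)$ have size $K$, and let $\Psi=\psi$ or $y_0\psi$. Then
$L^k\Psi$ and its images under the $B_j$ are bounded by
$CK(1+|y|)^C\varpi^k$ for $k\le\sigma$. By Eq.~(\ref{entropycol}) and
Lemma~\ref{l:mom}, the terms of Eq.~(\ref{chain}) that begin with
$B_{\sigma-1}$ contribute at most $CKR^{-1}\sqrt{\log T}$ to
$|\Lambda(V\Psi)|$. By Eq.~(\ref{ito}), those that begin with $L$ contribute
at most $CKR^{\sigma-1}/T$. Finally
$X\psi=L\psi+\gamma Y\psi-V(y_0\psi)$, and the first two terms are bounded
as in Lemma~\ref{l:inv}.
\Endproof

\begin{Theorem}\label{th:col}
All the statements of Theorem~\ref{th:white} hold for Eq.~(\ref{dyncol}),
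with the constants (\ref{ccol}).
\end{Theorem}

\Proof
Lemmas \ref{l:low} and \ref{l:res} use only Eq.~(\ref{fields}), the
Jacobian and Lemma~\ref{l:inv}, so they are unchanged. In
Lemma~\ref{l:av} we now have $(L-X)\psi=y_0V\psi-\gamma Y\psi$ and
$\Xi\psi=0$, which obey the same bounds. Lemma~\ref{l:main} then follows
from Eq.~(\ref{Z}), the powers of $|y|$ being absorbed by H\"older's
inequality.

Two points in the proof of Theorem~\ref{th:white} involve $y$. To replace
$Z$ by $U$ we need $\sup_{t\le T}|y(t)|^C=o(T)$ almost surely. This follows
from the Borel-Cantelli lemma, since the suprema of $|y|$ over unit
intervals are identically distributed and have all their moments.

For H\"ormander's condition, the drift is $X+y_0V+My\cdot\nabla_y$.
Successive brackets of $\partial_{y_{\sigma-1}}$ with it give all the
$\partial_{y_k}$, and then $V$. The bracket of the drift with a field
$\mathcal V$ that involves only $\bz$ is
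$[X,\mathcal V]+y_0[V,\mathcal V]$. By induction, combinations of brackets
with smooth coefficients give all the fields used in Section 2. Together
with the $\partial_{y_k}$, they span the tangent space.
\Endproof

Thus, for almost every realization, the mean energy of a regular cloud and
its root-mean-square position and velocity grow as
\begin{equation}
 E\sim t^{\frac{n}{(\sigma+1)(n-1)}},\qquad
 x\sim t^{\frac{1}{2(\sigma+1)(n-1)}},\qquad
 \dot x\sim t^{\frac{n}{2(\sigma+1)(n-1)}},
\end{equation}
the last two in the time-averaged sense of Eq.~(\ref{equip}). For
$\sigma=1$ these are the halved exponents of \cite{mm03}. In that case
$\overline{G^2}=\frac14\big(\overline{x^4}-(\overline{x^2})^2\big)$, and
Eq.~(\ref{pdf}) coincides with Eq.~(66) of \cite{mm05}. For general
$\sigma$, the exponents, the form of the P.D.F. and the time $t_c$ are those
that Mallick found for the average over the noise \cite{m07,m09}.

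\section{Conclusion}

The anomalous diffusion of a nonlinear oscillator with a random frequency is
self-averaging. One realization of white or colored noise spreads any initial
density into the energy distribution (\ref{pdf}), and oscillators that share
the noise have asymptotically independent energies. The nonlinearity is
essential: for $n=1$, proportional initial conditions keep a fixed ratio of
energies.

The proof does not assume that the phases are uniform. The flow preserves
area and the energy grows only algebraically, so the entropy produced up to
time $T$ is at most of order $\log T$. This bound prevents the oscillators
from lingering at low energy, in resonance, or close to each other. The
resulting error is a negative power of $T$, which is what makes an almost
sure statement possible.

We have treated pure power potentials and noises of integer order. The
phases are controlled only in a time average, and damping only in the limit
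$\gamma\to0$ at fixed $\gamma t$. Self-averaging for a non-integer spectral
exponent, and in the stationary state of the weakly damped oscillator, is
left open.

\end{document}
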